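\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\th}{\theta}
\newcommand{\de}{\delta}

\begin{document}
\title{Compatibility and companions for tridiagonal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tridiagonal pairs $A,A^*$ and $B,A^*$ are called compatible whenever $[A,A^*]=[B,A^*]$. Nomura and Terwilliger determined the compatible Leonard pairs. We solve the same problem for all the remaining tridiagonal pairs of diameter at least $5$, over an algebraically closed field of any characteristic. We show that $B,A^*$ is isomorphic to $\pm A+\alpha I,A^*$ for some scalar $\alpha$, apart from three families. These are the pairs of Krawtchouk type and two explicit families of shape $(1,2,\ldots,2,1)$ and $(1,3,4,\ldots,4,3,1)$. For each family we find all the compatible pairs. We also show that the bound on the diameter cannot be lowered.
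\end{abstract}

\section{Introduction}

Throughout the paper $\F$ is an algebraically closed field and $V$ is a nonzero finite-dimensional vector space over $\F$. Following Ito, Tanabe and Terwilliger \cite{ITT}, we call diagonalizable maps $A,A^*$ on $V$ a \emph{tridiagonal pair} (TD pair) if:
\begin{itemize}
\item[(i)] the eigenspaces of each map can be ordered so that the other map sends the $i$th eigenspace into the sum of the $(i-1)$st, $i$th and $(i+1)$st;
\item[(ii)] the only subspaces invariant under both maps are $0$ and $V$.
\end{itemize}
The orderings in (i) are called standard. The two maps have the same number $d+1$ of eigenspaces, and their $i$th eigenspaces have the same dimension $\rho_i$. One calls $d$ the diameter and $\{\rho_i\}_{i=0}^d$ the shape. The Leonard pairs \cite{T:Leonard} are the TD pairs of shape $(1,\ldots,1)$.

We give some background. Nomura and Terwilliger \cite{NT:comp} call Leonard pairs $A,A^*$ and $B,A^*$ compatible if $[A,A^*]=[B,A^*]$, and they call $A-B$ a companion of $A,A^*$. They find all the Leonard pairs compatible with a given one. Along the way they show that for $d\ge3$, compatible Leonard pairs have the same \emph{invariant value} $\kappa$. In \cite{NT:near} they study the case in which $B,A^*$ is bipartite. For general TD pairs, Terwilliger \cite{T:RL} gives relations among the raising, flat and lowering parts of $A$, and these relations are our starting point. Karan \cite{Karan} studies another kind of perturbation of a TD pair, built from the split decomposition. We know of no earlier treatment of compatibility beyond Leonard pairs.

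Our goal is to remove the restriction on the shape in \cite{NT:comp}. Call a TD pair \emph{equivalent} to $A,A^*$ if it is isomorphic to $\pm A+\alpha I,A^*$ for some $\alpha\in\F$. Each such pair is isomorphic to one that is compatible with $A,A^*$. Call $A,A^*$ \emph{rigid} if every TD pair compatible with it is equivalent to it. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A,A^*$ be a TD pair of diameter $d\geq5$ that is not a Leonard pair. Then $A,A^*$ fails to be rigid if and only if, after a translation of $A$ and an affine transformation of $A^*$, it is isomorphic to one of the following:
\begin{itemize}
\item[\rm(i)] a pair of Krawtchouk type, as in Definition \ref{def:K};
\item[\rm(ii)] a pair $\cE_1(\varrho,h,\zeta)$ from Definition \ref{def:E}, of shape $(1,2,\ldots,2,1)$;
\item[\rm(iii)] a pair $\cE_2(\varrho,h,\zeta)$ from Definition \ref{def:E}, of shape $(1,3,4,\ldots,4,3,1)$.
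\end{itemize}
In these cases the compatible pairs are those given in Theorems \ref{thm:K} and \ref{thm:geom}.
\end{theorem}

In (i)--(iii) the differences of consecutive eigenvalues of $A^*$ form a geometric progression. So, for example, every pair of $q$-Racah type covered by the theorem is rigid, in contrast to the Leonard case. There is no hypothesis on the characteristic, and $q$ may be a root of unity. Theorem \ref{thm:main} and \cite{NT:comp} together settle the compatibility problem for all TD pairs with $d\ge5$. We show that Theorem \ref{thm:main} is false for $d=4$. We do not classify the exceptions with $d\le4$; these have $\dim V\le16$ by \cite{NT:shape}.

The arguments in \cite{NT:comp} use closed formulas for the matrix entries of $A$. We work instead with the action of the flat part of $A$ on a single eigenspace of $A^*$.

Sections \ref{sec:pre} and \ref{sec:comp} contain known facts and definitions. In Section \ref{sec:V1} we recover a TD pair from the action just mentioned. In Sections \ref{sec:kappa} and \ref{sec:two} we find quantities on which compatible pairs agree. Sections \ref{sec:gen}--\ref{sec:geom} contain the classification, and Section \ref{sec:four} concerns $d=4$.

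\section{Preliminaries}\label{sec:pre}

Until Section \ref{sec:four} we assume $d\ge5$. We identify scalars with multiples of the identity, and $\lambda$ is an indeterminate. Let $A,A^*$ be a TD pair on $V$. Let $\th_i,E_i$ and $\th^*_i,E^*_i$ $(0\le i\le d)$ be the eigenvalues and primitive idempotents of $A$ and $A^*$, in standard order. Put $V_i=E^*_iV$. Write $A=R+F+L$, where $R,F,L$ send $V_i$ into $V_{i+1},V_i,V_{i-1}$ respectively.

Put $\de_i=\th^*_i-\th^*_{i-1}$. By \cite[Corollary 5.7, Theorems 10.1, 11.1]{ITT} we have $\rho_i=\rho_{d-i}$, and there are unique scalars $\beta,\gamma,\varrho$ such that
\[
\de_{i-1}-\beta\de_i+\de_{i+1}=0,\qquad \th_{i-1}-\beta\th_i+\th_{i+1}=\gamma,\qquad g(\th_{i-1},\th_i)=0
\]
whenever the terms are defined. Here
\[
g(y,z)=y^2-\beta yz+z^2-\gamma(y+z)-\varrho.
\]
The invariant value is $\kappa=\gamma^2+(2-\beta)\varrho$; it is unchanged by translating $A$. Extend $\de_i$ to all integers $i$ by the recurrence, and put
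\[
s_i=\de_i+\de_{i+1},\qquad \Delta=\de_i^2-\beta\de_i\de_{i+1}+\de_{i+1}^2=\de_i^2-\de_{i-1}\de_{i+1},\qquad w=\de_2/\de_3.
\]
The scalar $\Delta$ does not depend on $i$. The scalars $\de_1,\ldots,\de_d$ and $s_1,\ldots,s_{d-1}$ are nonzero. So are $\beta+1$, $\beta$ and $\beta^2+\beta-1$, because
\[
\th^*_3-\th^*_0=(\beta+1)\de_2,\qquad \th^*_4-\th^*_0=\beta s_2,\qquad \th^*_5-\th^*_0=(\beta^2+\beta-1)\de_3 .
\]

\begin{defi}
We call $A^*$ \emph{generic} if $\Delta\ne0$, \emph{arithmetic} if $\Delta=0$ and $w=1$, and \emph{geometric} if $\Delta=0$ and $w\ne1$.
\end{defi}

If $\Delta=0$ then $\beta=w+w^{-1}$. After an affine transformation of $A^*$ we then have $\th^*_i=i$ in the arithmetic case and $\th^*_i=w^{-i}$ in the geometric case.

\begin{lemma}[{\cite[Theorems 1.3, 1.4, 1.6 and Sections 4, 5]{NT:str}}]\label{lem:NT}
The following hold.
\begin{itemize}
\item[\rm(i)] $\rho_0=1$.
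\item[\rm(ii)] $A$ and $A^*$ are self-adjoint for a nondegenerate symmetric bilinear form $\langle\,,\rangle$.
\item[\rm(iii)] The pair is determined up to isomorphism by $\{\th_i\}$, $\{\th^*_i\}$ and $\{\operatorname{tr}(E^*_0A^k)\}_{k=0}^d$.
\item[\rm(iv)] With $\cD=\F[A]$, we have $E^*_r\cD E^*_t\cD E^*_s\subseteq\sum_{j\le(r+s)/2}E^*_r\cD E^*_j\cD E^*_s$ for all $r,s,t$.
\end{itemize}
\end{lemma}

For the form in (ii), $F$ is self-adjoint and $L$ is the adjoint of $R$.

\begin{lemma}[{\cite[Theorem 5.1 and Section 10]{T:RL}}]\label{lem:RL}
For $i\le d/2$ the maps $R^{d-2i}:V_i\to V_{d-i}$ and $L^{d-2i}:V_{d-i}\to V_i$ are bijective. On $V_i$ the map $M=\de_{i+1}LR-\de_iRL$ commutes with $F$. On $V_{i-1}$,
\begin{gather}
\de_{i-1}R^2F-s_i(RFR-\gamma R^2)+\de_{i+2}FR^2=0,\label{eq:lin}\\
\begin{split}
\de_i\big(F^2R-\beta FRF&+RF^2-\gamma(FR+RF)-\varrho R\big)\\
&=s_{i-2}R^2L-(\beta+2)\de_iRLR+s_{i+1}LR^2.
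\end{split}\label{eq:quad}
\end{gather}
\end{lemma}

\section{Compatibility and companions for TD pairs}\label{sec:comp}

In this section we extend the definitions of \cite{NT:comp}.

\begin{defi}
TD pairs $A,A^*$ and $B,A^*$ on $V$ are \emph{compatible} if $[A,A^*]=[B,A^*]$. In this case $A-B$ is called a \emph{companion} of $A,A^*$.
\end{defi}

Thus a companion commutes with $A^*$. For a Leonard pair this is the same as being a polynomial in $A^*$.

Compatibility means that $B=R+F'+L$ with $F'V_i\subseteq V_i$ for all $i$. We attach a prime to each object formed from $B,A^*$. An object is \emph{shared} if it is the same for the two pairs. For instance $R,L,d,\beta$ are shared. Compatibility is preserved when we reverse the ordering of the $V_i$, and when we pass to the transposed maps on the dual space.

As in \cite{NT:comp}, put $A^\vee=R-F+L$. Conjugation by $\sum_i(-1)^iE^*_i$ shows that $A^\vee,A^*$ is isomorphic to $-A,A^*$. So $\alpha$ and $2F+\alpha$ are companions for all $\alpha\in\F$. In the classification we are free to translate $A$ and $B$ separately, and to replace $B$ by $B^\vee$.

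It suffices to find the compatible pairs up to isomorphism. Indeed, if $B,A^*$ is one of them, then those isomorphic to it are the pairs $SBS^{-1},A^*$, where $S$ is invertible and commutes with $A^*$ and $[A,A^*]$.

\section{The subspace $V_1$}\label{sec:V1}

In this section we study the action of $F$ on $V_1$. Fix $0\ne v\in V_0$ and put $u=Rv$. Define linear forms $u^*,\psi$ on $V_1$ by
\[
Ly=(u^*y)v,\qquad R^{d-1}y=(\psi y)R^dv\qquad(y\in V_1).
\]
Then $\psi u=1$. Let $a_0,a_d$ be the eigenvalues of $F$ on $V_0,V_d$. On $V_1$ put
\[
P=RL=uu^*,\quad H=g(F,a_0),\quad x=u^*u,\quad \mu=\psi Fu,\quad \sigma=\psi(F-\mu)^2u.
\]
For $1\le k\le d-1$ put $r_k=(\th^*_k-\th^*_1)/(\th^*_{k+1}-\th^*_0)$ and $c_k=\de_2-\de_1r_k$.

\begin{lemma}\label{lem:cyc}
Each $c_k$ is nonzero. The vectors $F^ku$ $(k\ge0)$ span $V_1$, and the forms $u^*F^k$ span its dual. The pair $A,A^*$ is determined up to isomorphism by $\{\th_i\}$, $\{\th^*_i\}$, $a_0$ and the scalars $u^*F^ku$.
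\end{lemma}

\begin{proof}
The space $V_1$ is the sum of the spaces $E^*_1\cD E^*_{t_1}\cD\cdots E^*_{t_n}\cD v$. By Lemma \ref{lem:NT}(iv) and induction on $\sum t_i$, we need only those for which the sequence $1,t_1,\ldots,t_n,0$ is convex. For these all $t_i=0$. Hence the vectors $u_k=E^*_1A^kv$ $(1\le k\le d)$ span $V_1$.

We use a device from \cite[Section 12]{T:Leonard}. For $1\le k\le d-1$ choose a polynomial $\pi_k=\sum_{j\le d}\pi_{kj}\lambda^j$ with $\pi_k(\th_i)-\pi_k(\th_{i-1})=\th_i^k\th_{i-1}-\th_i\th_{i-1}^k$ for $1\le i\le d$. Since $E_iA^*E_j=0$ for $|i-j|>1$,
\begin{equation}\label{eq:pi}
[\pi_k(A),A^*]=A^kA^*A-AA^*A^k.
\end{equation}
Apply this to $v$ and compare the components in $V_j$ for $j>k$. We find that $\deg\pi_k\le k+1$ and $\pi_{k,k+1}=r_k$. Applying it to $u$ gives $r_k=(\th^*_{k+1}-\th^*_2)/(\th^*_{k+2}-\th^*_1)$ for $k\le d-2$. Therefore $c_{k+1}(\th^*_{k+2}-\th^*_0)=c_k(\th^*_{k+2}-\th^*_1)$. As $c_1=\de_2$, no $c_k$ vanishes.

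Write $E^*_0A^kv=\alpha_kv$, so that $\alpha_{k+1}=a_0\alpha_k+u^*u_k$. Applying \eqref{eq:pi} to $v$ and taking the component in $V_1$, we get
\[
c_ku_{k+1}=(\de_2F-\de_1a_0)u_k+s_1\alpha_ku+\de_1\sum_{j\le k}\pi_{kj}u_j .
\]
By induction $u_k$ is a polynomial in $F$ applied to $u$, and both this polynomial and $\alpha_k$ are determined by the listed data. Now use Lemma \ref{lem:NT}(iii). The assertion about $u^*$ holds because $u^*$ is a nonzero multiple of $\langle u,\cdot\rangle$.
\end{proof}

\begin{lemma}\label{lem:H}
On $V_1$ we have $s_2M=\de_1(\de_2H+s_1x)$. In particular, compatible pairs share $H$.
\end{lemma}

\begin{proof}
Both sides commute with $F$, and they agree on $u$ by \eqref{eq:quad} with $i=1$.
\end{proof}

\begin{lemma}\label{lem:rho}
If $A,A^*$ is not a Leonard pair, then $\rho_1\ge2$.
\end{lemma}

\begin{proof}
Suppose $\rho_1=1$. By \eqref{eq:lin}, \eqref{eq:quad} and induction, $FR^jv\in\F R^jv$ and $LR^jv\in\F R^{j-1}v$ for $1\le j\le d-1$. The same holds for $j=d$, as $\rho_d=\rho_{d-1}=1$. So the vectors $R^jv$ span $V$.
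\end{proof}

Equation \eqref{eq:lin} leads to the recurrence
\begin{equation}\label{eq:rec}
\de_{i-1}f_{i-1}-s_i(f_i-\gamma)+\de_{i+2}f_{i+1}=0 .
\end{equation}
For $\gamma=0$ it is satisfied by any affine function of $\th^*_i$ divided by $\de_i\de_{i+1}$. Put $\phi_0=0$ and
\[
\phi_j=\frac{\de_2(\th^*_j-\th^*_0)}{\de_j\de_{j+1}},\quad
\chi_j=\frac{\th^*_j-\th^*_1}{\de_j\de_{j+1}}\quad(1\le j\le d-1),\qquad
C=\sum_{j=1}^{d-1}\frac{\de_1\de_2(\th^*_d-\th^*_j)}{\de_j\de_{j+1}(\th^*_d-\th^*_1)}.
\]
Let $f_0(\lambda),\ldots,f_{d-1}(\lambda)$ be the solution of \eqref{eq:rec} with $f_0=0$ and $f_1=\lambda$. Then $f_j(\lambda)-\phi_j\lambda$ is $\gamma$ times a scalar that depends only on the $\th^*_i$.

\begin{lemma}\label{lem:J}
Assume $a_0=0$, and define $J:V_1\to V_2$ by $\chi_2J=FR-Rf_2(F)$. Then $Ju=0$, and for $y\in V_1$,
\begin{align}
FR^{j-1}y&=R^{j-1}f_j(F)y+\chi_jR^{j-2}Jy\qquad(2\le j\le d-1),\label{eq:J1}\\
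(\th^*_d-\th^*_1)R^{d-2}Jy&=-\de_2(\th^*_d-\th^*_0)\big(\psi(F-\mu)y\big)R^dv.\label{eq:J2}
\end{align}
Moreover $\mu$ is a linear combination of $\gamma$ and $a_d$, with coefficients depending only on the $\th^*_i$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:lin} gives $Ju=0$, and \eqref{eq:J1} by induction. Apply \eqref{eq:lin} with $i=d-1$ to $R^{d-3}y$. This gives $(\th^*_d-\th^*_1)R^{d-2}Jy=\de_d(\psi f(F)y)R^dv$, where
\[
f=\de_{d-2}f_{d-2}-s_{d-1}(f_{d-1}-\gamma)+\de_{d+1}a_d.
\]
The coefficient of $\lambda$ in $f$ is $-\de_2(\th^*_d-\th^*_0)/\de_d\neq 0$. Taking $y=u$ gives $f(\mu)=0$. Both remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:p}
We have
\begin{gather}
(\th^*_d-\th^*_0)\th_1-(\th^*_{d-1}-\th^*_1)\th_0=\de_1a_0+\de_da_d,\label{eq:line}\\
-s_1u^*=\psi\,\big(C(F-\mu)+\th_0-a_0\big)\big(\de_2(F-\th_0)+\de_1(\th_1-a_0)\big).\label{eq:p}
\end{gather}
The forms $\psi F^k$ span the dual of $V_1$, and the polynomial in $F$ in \eqref{eq:p} is invertible on $V_1$.
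\end{lemma}

\begin{proof}
Define a linear form $\epsilon$ on $V$ by $E^*_d\prod_{i=1}^d(A-\th_i)\,y=(\epsilon y)R^dv$. Then $\epsilon=\epsilon E_0$ and $\epsilon v=1$, so $\epsilon u=\th_0-a_0$. On $V_1$ we have $E^*_dA^d=\sum_{j=1}^dR^{d-j}FR^{j-1}$. Evaluating this sum by Lemma \ref{lem:J} for $A-a_0$, we find that $\epsilon-C\psi(F-\mu)$ is a multiple of $\psi$ on $V_1$. Hence
\[
\epsilon|_{V_1}=\psi\big(C(F-\mu)+\th_0-a_0\big).
\]
As $E_0$ has rank one, $E_0A^*(A-\th_1)=cE_0$ for a scalar $c$. Evaluating $\epsilon A^*(A-\th_1)=c\epsilon$ at $v$ gives $c=\th^*_0(a_0-\th_1)+\th^*_1(\th_0-a_0)$. Reversing the $V_i$ gives $c=\th^*_d(a_d-\th_1)+\th^*_{d-1}(\th_0-a_d)$, and \eqref{eq:line} follows. To get \eqref{eq:p}, restrict the equation
\[
\epsilon(A^*-\th^*_2)(A-\th_1)=\big(c-\th^*_2(\th_0-\th_1)\big)\epsilon
\]
to $V_1$, where its left side is $-s_1u^*-\de_2\epsilon(F-\th_1)$. The last assertion follows from \eqref{eq:p} and Lemma \ref{lem:cyc}.
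\end{proof}

\begin{prop}\label{prop:iso}
The pair $A,A^*$ is determined up to isomorphism by $\{\th^*_i\}$, $a_0$, $a_d$, $\gamma$, $\sigma$ and the scalars $u^*F^ku$ $(k\ge0)$.
\end{prop}

\begin{proof}
These data determine $\mu$ by Lemma \ref{lem:J}. Applying \eqref{eq:p} to $u$ gives
\[
-s_1x=C\de_2\sigma+(\th_0-a_0)\big(\de_2(\mu-\th_0)+\de_1(\th_1-a_0)\big).
\]
Eliminate $\th_1$ by \eqref{eq:line}. The result is a quadratic equation for $\th_0$ with leading coefficient $-c_{d-1}\ne0$. Reversing the $\th_i$ shows that its other root is $\th_d$. Either root, with \eqref{eq:line} and $\gamma$, yields a standard ordering of the eigenvalues of $A$. Now use Lemma \ref{lem:cyc}.
\end{proof}

\begin{corollary}\label{cor:iso}
Compatible pairs that share $a_0,a_d,\gamma,\varrho$ and $u^*H^kFu$ $(k\ge0)$ are isomorphic.
\end{corollary}

\begin{proof}
They share $\mu$ and $\psi Hu$, hence $\sigma$. Each power of $F$ on $V_1$ is a linear combination of the $H^k$ and $H^kF$ with shared coefficients.
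\end{proof}

\section{The invariant value}\label{sec:kappa}

In this section we show that compatible pairs share $\kappa$, along with some related vectors. We begin with two identities. For $e=(e_1,e_2,e_3,e_4)$ put
\[
\Theta(e)=\frac{\de_3\de_0^2}{s_1}(e_2-e_1)-(\de_2\de_3+\beta^2\Delta)(e_3-e_2)+\frac{\de_2\de_5^2}{s_3}(e_4-e_3).
\]

\begin{lemma}\label{lem:pl}
Let $f_0,\ldots,f_4$ be any solution of \eqref{eq:rec}. Put $e_i=g(f_{i-1},f_i)$ and
\[
p_i=\frac{f_{i+1}-f_{i-1}}{s_i},\qquad l_i=\frac{f_{i-1}-\beta f_i+f_{i+1}-\gamma}{\beta+1}.
\]
Then $\Theta(e)=0$. Moreover $p_1l_1$ and $l_1^2+\Delta p_1^2$ are linear combinations of $e_1,e_2,e_3$, with coefficients depending only on the $\th^*_i$.
\end{lemma}

\begin{proof}
By the definition of $g$ we have $e_{i+1}-e_i=(\beta+1)s_ip_il_i$. By \eqref{eq:rec},
\begin{gather*}
f_{i+1}-f_i=\de_ip_i+l_i,\qquad f_i-f_{i-1}=\de_{i+1}p_i-l_i,\\
\gamma+(\beta-2)f_i=(\de_i-\de_{i+1})p_i+(1-\beta)l_i .
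\end{gather*}
Comparing these at $i$ and $i+1$ gives
\[
\de_{i+3}\begin{pmatrix}p_{i+1}\\ l_{i+1}\end{pmatrix}
=\begin{pmatrix}\de_{i+1}&\beta\\ \beta\Delta&\de_{i+1}\end{pmatrix}\begin{pmatrix}p_i\\ l_i\end{pmatrix}.
\]
The matrix has determinant $\de_{i-1}\de_{i+3}$. Hence
\begin{align*}
\de_{i+3}^2\,p_{i+1}l_{i+1}&=(\de_{i+1}^2+\beta^2\Delta)p_il_i+\beta\de_{i+1}(l_i^2+\Delta p_i^2),\\
\de_{i-2}^2\,p_{i-1}l_{i-1}&=(\de_i^2+\beta^2\Delta)p_il_i-\beta\de_i(l_i^2+\Delta p_i^2).
\end{align*}
Eliminating $l_2^2+\Delta p_2^2$ at $i=2$ gives $\Theta(e)=0$. The first equation at $i=1$ gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:q}
Put $q_1=0$ and $q_i=\phi_{i-1}\chi_{i-1}-\beta\phi_{i-1}\chi_i+\phi_i\chi_i$ for $i=2,3,4$. Then
\[
\Theta(q)=\frac{\beta(\beta+1)^2(\beta^2+\beta-1)\,\de_2\,\Delta\,(\de_2-\de_3)}{s_1s_3\de_4}.
\]
\end{lemma}

\begin{proof}
After clearing denominators this is a polynomial identity in $\beta,\de_2,\de_3$ over $\mathbb Z$. So we may work in $\mathbb Q(\beta,\de_2,\de_3)$, where $\chi_0$ is also defined. Apply Lemma \ref{lem:pl} with $\gamma=\varrho=0$ to $\phi+\chi$, $\phi$ and $\chi$. It shows that $\Theta$ kills the part of $q$ that is symmetric in $\phi,\chi$. The remaining part of $q_i$ is
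\[
\tfrac12\beta(\chi_{i-1}\phi_i-\phi_{i-1}\chi_i)=-\frac{\beta\de_1\de_2}{2\de_{i-1}\de_i\de_{i+1}}.
\]
Using $\de_{i+2}-\de_{i-1}=(\beta+1)(\de_{i+1}-\de_i)$, we find that $\Theta(q)$ is $\frac12\beta(\beta+1)\de_1\de_2$ times
\begin{align*}
&\frac{\de_0(\de_2-\de_1)}{s_1\de_1\de_2}-\frac{(\de_2\de_3+\beta^2\Delta)(\de_3-\de_2)}{\de_1\de_2\de_3\de_4}+\frac{\de_5(\de_4-\de_3)}{s_3\de_3\de_4}\\
&=\Big(\frac{2\beta+2}{s_1}-\frac1{\de_1}-\frac\beta{\de_2}\Big)+\Big(\frac1{\de_4}-\frac1{\de_1}+\frac\beta{\de_2}-\frac\beta{\de_3}\Big)+\Big(\frac\beta{\de_3}+\frac1{\de_4}-\frac{2\beta+2}{s_3}\Big)\\
&=2(\beta+1)(\de_3-\de_2)\Big(\frac{\beta+2}{s_1s_3}-\frac1{\de_1\de_4}\Big).
\end{align*}
To finish, use $\de_1\de_4=\de_2\de_3-\beta\Delta$ and $s_1s_3=(\beta+2)\de_2\de_3-(\beta+1)\Delta$.
\end{proof}

From now on $f_j=f_j(\lambda)$, so that $p_1=(\lambda-\gamma)/\de_3$ and $l_1=(w-1)\lambda-w\gamma$.

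If $A^*$ is generic, we order the $V_i$ so that $w\ne1$. This is possible for the following reason. The scalar $\de_{i+1}-\de_i-(\beta-2)\th^*_i$ is independent of $i$. So if both orderings had $w=1$, then $(\beta-2)(\th^*_2-\th^*_{d-2})=0$, whence $\beta=2$ and $\Delta=0$.

\begin{theorem}\label{thm:kappa}
Compatible pairs share $\kappa$. If $a_0=a'_0=0$, then the following also hold.
\begin{itemize}
\item[\rm(i)] If $A^*$ is generic or arithmetic, they share the vectors
\[
(p_1l_1)(F)u,\qquad (l_1^2+\Delta p_1^2)(F)u,\qquad \big((w-1)\varrho-w\gamma(F-\gamma)\big)u .
\]
\item[\rm(ii)] If $A^*$ is generic, they share $\sigma$ and $g(f_{d-1}(F),a_d)u$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $a_0=a'_0=0$ throughout. Put $\Xi=R^{d-3}JFu$. By Lemma \ref{lem:J}, for $1\le i\le j\le d-1$,
\begin{equation}\label{eq:G}
R^{d-1-j}FR^{j-i}FR^iv=R^{d-2}f_j(F)f_i(F)u+\phi_i\chi_j\Xi .
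\end{equation}
The right side of \eqref{eq:quad} is shared. Apply it to $R^{i-1}v$ and multiply by $R^{d-1-i}$. We find that the vectors
\begin{equation}\label{eq:e}
R^{d-2}e_i(F)u+q_i\Xi\qquad(1\le i\le4)
\end{equation}
are shared.

Suppose $A^*$ is generic. Apply $\Theta$ to \eqref{eq:e}. By Lemmas \ref{lem:pl} and \ref{lem:q}, $\Xi$ is shared, and then so is $\sigma$ by \eqref{eq:J2}. By Lemma \ref{lem:H} for the reversed ordering, $g(F,a_d)$ is shared on $V_{d-1}$. Applying it to $R^{d-1}v$ and using \eqref{eq:G} completes (ii). If instead $A^*$ is arithmetic, then all $q_i=0$. In both cases the vectors $e_i(F)u$ are shared, and hence so are the first two vectors in (i). Put $\omega=(w-1)\varrho-w\gamma(F-\gamma)$. Then
\begin{align*}
\de_3(p_1l_1)(F)&=(w-1)H+\omega,\\
(l_1^2+\Delta p_1^2)(F)&=\big((w-1)^2+\Delta\de_3^{-2}\big)H+(2w-\beta)\omega+\kappa .
\end{align*}
So $\omega u$ and $\kappa$ are shared.

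Suppose $A^*$ is geometric. As functions of $i$, each of $f_i-\gamma/(2-\beta)$, $\phi_i$, $\chi_i$ is a linear combination of $w^i$ and $w^{2i}$. Since $1-\beta w+w^2=0$, the vector \eqref{eq:e} has the form
\[
w^{3i}y+w^{4i}z-\frac{\kappa}{2-\beta}R^{d-1}v
\]
with $y,z$ independent of $i$. The scalars $w^3,w^4,1$ are distinct, so $\kappa$ is shared.
\end{proof}

\section{Two more shared quantities}\label{sec:two}

In this section we use \eqref{eq:quad} on the whole of $V_1$. Assume $w\ne1$ and $a_0=a'_0=0$. Put $\nu=s_1/\de_3=(\beta+1)w-1$, and on $V_1$ put
\[
Z=F-\frac{w\gamma}{w-1},\qquad t=\frac{(1+w)\gamma}{1-w},\qquad N=Z^2-tZ .
\]
Note that $N-H$ is a scalar, and that $w+1=s_2/\de_3\neq 0$.

\begin{prop}\label{prop:two}
If compatible pairs share $N$, then they share $[N,ZPZ]$ and the vector
\begin{equation}\label{eq:vec}
\Big((w+1)^2\,(u^*Zu)+t\big(w^2H+(w\nu-w-1)x\big)\Big)Zu .
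\end{equation}
\end{prop}

\begin{proof}
Define $T=F^2R-\beta FRF-\gamma FR$ on $V_1$. By \eqref{eq:quad} with $i=2$ and Lemma \ref{lem:H},
\begin{equation}\label{eq:T}
s_3MR=\de_2\de_3T+\beta\Delta RP+\beta\de_2^2RH+\de_1s_1xR .
\end{equation}
So $T$ is shared. On $V_1$ put $Y_k=\de_2s_2(\de_1s_1)^{-1}LF^kR$. By Lemma \ref{lem:H}, $\nu Y_0=(w+1)P+wH+\nu x$. The maps $Y_k$, $P$, $H$ and $LF^kMR$ are self-adjoint. Multiply \eqref{eq:T} on the left by $LF^k$ and subtract the adjoint. With $D=\Delta/\de_3^2=w^2-\beta w+1$, this gives
\begin{equation}\label{eq:Y}
[F,Y_{k+1}]=w[H,Y_k]+Dw^{-1}[P,Y_k].
\end{equation}
Put $Q=FP+PF-\gamma P$. At $k=0$, \eqref{eq:Y} reads $[F,Y_1]=[H,P]=[F,Q]$. By \eqref{eq:lin} we have $FRu=\nu R(F-\gamma)u$, so $Y_1u=\nu Y_0(F-\gamma)u$. A map commuting with $F$ is determined by its value at $u$. Therefore
\begin{equation}\label{eq:Y1}
Y_1=Q+(wH+\nu x)(F-\gamma)-xF+w\big(u^*(F-\gamma)u\big).
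\end{equation}
It follows that
\begin{align*}
[H,Y_1]&=\big[F,\;Q(2F-\gamma)+[H,P]\big],\\
[P,Y_1]&=-\big[F,\;wQ(F-\gamma)+wHP+\nu xP\big].
\end{align*}
Insert these into \eqref{eq:Y} at $k=1$. With $X=w[H,P]-DHP-Dw^{-1}\nu xP$, we find that
\[
(Y_2-\beta Y_1F-\gamma Y_1)-X-(\beta+1-w)(w-1)QZ
\]
commutes with $F$, and hence with $N$. The first term is shared, being a multiple of $LT$, and $X$ is shared. Also $\beta+1-w=s_3/\de_3\ne0$ and $QZ=ZPZ+PN$. So $[N,ZPZ]$ is shared.

Next, $FRu=\nu R(F-\gamma)u$ gives $Tu=(\beta+1)(w-1)FRZu$. So $Y_1Zu$ is shared. Evaluate it using \eqref{eq:Y1} and
\[
(F-\gamma)Z=N+\frac{wt}{w+1}Z,\qquad FZ=N+\frac t{w+1}Z .
\]
We find that $(w+1)Y_1Zu$ is the sum of \eqref{eq:vec} and a shared vector.
\end{proof}

\section{The companions in the generic case}\label{sec:gen}

In this section we show that there are no exceptions when $\Delta\ne0$.

\begin{theorem}\label{thm:gen}
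If $A^*$ is generic and $A,A^*$ is not a Leonard pair, then $A,A^*$ is rigid.
\end{theorem}

\begin{proof}
Let $B,A^*$ be compatible with $A,A^*$, and assume $a_0=a'_0=0$. Work modulo $\F u$. Theorem \ref{thm:kappa}(i) shows that $\gamma Fu$ is shared. Then $Hu$ shows that $F^2u$ is shared, and Theorem \ref{thm:kappa}(ii) shows that $\beta\phi_{d-1}a_dFu$ is shared. Projecting onto $\ker\psi$ along $u$, we see that
\[
\gamma(F-\mu)u\qquad\text{and}\qquad a_d(F-\mu)u
\]
are shared. The vectors $(F-\mu)u$ and $(F'-\mu')u$ are nonzero by Lemmas \ref{lem:cyc} and \ref{lem:rho}. So $(\gamma',a'_d)=c(\gamma,a_d)$ for some $c\ne0$, and $\mu'=c\mu$ by Lemma \ref{lem:J}.

Apply $\psi$ to $Hu$ and to the vectors in Theorem \ref{thm:kappa}. Since $\sigma$ is shared, so are
\begin{equation}\label{eq:sc}
\mu^2-\gamma\mu-\varrho,\qquad (p_1l_1)(\mu),\qquad (l_1^2+\Delta p_1^2)(\mu),\qquad g(f_{d-1}(\mu),a_d).
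\end{equation}

First suppose $(\gamma,a_d)\ne(0,0)$. The two middle terms of \eqref{eq:sc} are quadratic forms in $(\mu,\gamma)$. As $\Delta\ne0$, they both vanish only if $\mu=\gamma=0$, and in that case the outer terms show that $a_d^2$ is shared. Either way $c^2=1$. Replacing $B$ by $B^\vee$ if necessary, we have $c=1$. Then $\gamma,a_d,\varrho$ and $Fu$ are shared, and Corollary \ref{cor:iso} applies.

Now suppose $\gamma=a_d=0$. Then $\mu=0$, and $\varrho$ is shared. So Proposition \ref{prop:two} applies with $Z=F$ and $t=0$. Put $o_k=u^*N^kFu$. The map $FPF-F'PF'$ commutes with $N$, so
\[
o_io_j-o'_io'_j=u^*N^i(FPF-F'PF')N^ju
\]
depends only on $i+j$. It vanishes for $j=0$ by \eqref{eq:vec}, and hence for all $i,j$. So the sequences $o,o'$ agree up to one overall sign. Replacing $B$ by $B^\vee$ if necessary, we may again apply Corollary \ref{cor:iso}.
\end{proof}

\section{The companions in the arithmetic case}\label{sec:arith}

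Throughout this section $\th^*_i=i$. Thus $\beta=2$, $\kappa=\gamma^2$, and $\operatorname{Char}(\F)$ is $0$ or greater than $d$. We say that $A,A^*$ has \emph{Krawtchouk type} if $\gamma=0$. By Theorem \ref{thm:kappa}, this property passes to compatible pairs.

\begin{theorem}\label{thm:arith}
If $\gamma\ne0$ then $A,A^*$ is rigid.
\end{theorem}

\begin{proof}
We may assume $\gamma'=\gamma$ and $a_0=a'_0=0$. By Theorem \ref{thm:kappa}(i), $Fu$ is shared. By \eqref{eq:lin}, so is $FR^jv$ for $0\le j\le d$, and in particular $a_d$. Apply Theorem \ref{thm:kappa}(i) to the transposes of $A-a_d$ and $B-a_d$, with the reversed ordering. It shows that $RF$ is shared on $V_{d-1}$. Now \eqref{eq:quad} applied to $R^{d-1}v$ shows that $\varrho$ is shared. Use Corollary \ref{cor:iso}.
\end{proof}

In characteristic $0$, the following description of the pairs of Krawtchouk type is known from the theory of the Onsager algebra \cite{DR,Hart,IT:Kraw}. We include a proof that covers our fields.

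\begin{defi}\label{def:K}
Let $\varrho\ne0$ and $d=d_1+\cdots+d_r$ with all $d_j\geq1$. Let $\xi_1,\ldots,\xi_r$ be distinct scalars such that $b_j=(\varrho-\xi_j^2)/4\ne0$. On a space $U_j$ with basis $z_0,\ldots,z_{d_j}$ define
\[
N_jz_i=iz_i,\qquad R_jz_i=z_{i+1},\qquad L_jz_i=i(d_j-i+1)z_{i-1},
\]
where $z_{-1}=z_{d_j+1}=0$. Let $\cK(\varrho;\{\xi_j,d_j\})$ denote the following pair on $U_1\otimes\cdots\otimes U_r$:
\[
A=\sum_j(R_j+\xi_jN_j+b_jL_j),\qquad A^*=\sum_jN_j .
\]
\end{defi}

\begin{lemma}\label{lem:K}
Up to isomorphism and translation of $A$, these are exactly the TD pairs of Krawtchouk type.
\end{lemma}

\begin{proof}
Let $\tau^2=\varrho$. The maps $N_j,R_j,L_j$ make $U_j$ the $d_j$th symmetric power of the natural $\mathfrak{gl}_2$-module. On the natural module, $R_j+\xi_jN_j+b_jL_j$ has eigenvalues $(\xi_j\mp\tau)/2$. Take the basis of monomials in its eigenvectors. In this basis $A$ is diagonal with eigenvalues $\th_0+i\tau$, the map $A^*$ changes $i$ by at most one, and we read off
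\[
\sum_i\operatorname{tr}(E^*_0E_i)\lambda^i=\prod_j\Big(\frac{\tau+\xi_j+(\tau-\xi_j)\lambda}{2\tau}\Big)^{d_j}.
\]
We have $[F,R_j]=\xi_jR_j$ and $[F,L_j]=-\xi_jL_j$. So the algebra generated by $A,A^*$ contains every $R_j$ and $L_j$, and hence it acts irreducibly.

Conversely, consider any TD pair with $\th_i=\th_0+i\tau$. The polynomial on the left has value $1$ at $\lambda=1$. We saw in the proof of Lemma \ref{lem:p} that $E_0v\ne0$. So $\langle v,E_0v\rangle=\langle E_0v,E_0v\rangle\ne0$, and likewise for $E_d$. Thus the polynomial has degree $d$ and nonzero constant term, and it factors as on the right for suitable $\xi_j\ne\pm\tau$. Now use Lemma \ref{lem:NT}(iii).
\end{proof}

\begin{theorem}\label{thm:K}
Up to isomorphism and translation, the pairs compatible with $\cK(\varrho;\{\xi_j,d_j\})$ are the pairs $\cK(\varrho';\{\xi'_j,d_j\})$ such that
\[
\xi_j'^2-\varrho'=\xi_j^2-\varrho\qquad(1\le j\le r).
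\]
The corresponding companion is $\sum_j(\xi_j-\xi'_j)N_j$.
\end{theorem}

\begin{proof}
These pairs have the same $R$ and $L$. For the converse we must recover the multiset $\{(b_j,d_j)\}$ from $R$ and $L$. The adjoint action of $[L,R]=\sum_jb_j(d_j-2N_j)$ has eigenvalue $-2b_j$ on $R_j$ and $2b_j$ on $L_j$. So for each $b$ we recover
\[
R^{(b)}=\sum_{b_j=b}R_j,\qquad L^{(b)}=\sum_{b_j=b}L_j .
\]
The largest $k$ with $(R^{(b)})^k\ne0$ is $k_b=\sum_{b_j=b}d_j$. The subspace on which $[L^{(c)},R^{(c)}]=k_c$ for all $c\ne b$ has dimension $\prod_{b_j=b}(d_j+1)$. At most two indices $j$ have $b_j=b$, so this sum and product determine the corresponding $d_j$.
\end{proof}

\section{Two exceptional families}\label{sec:E}

In this section we construct the remaining exceptions. Fix $w\neq0$ with $w^i\ne1$ for $1\le i\le d$, and write $[i]=1+w+\cdots+w^{i-1}$. The form of the tensor product below is borrowed from the coproduct constructions of TD pairs; see \cite{IT:aug}.

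\begin{defi}\label{def:E}
Let $k\in\{1,2\}$ and $\varrho,h,\zeta\in\F$, with $\zeta\ne0$ if $k=1$. Put $t=\zeta-h/\zeta$ if $k=1$, and $t=\zeta$ if $k=2$. Put $\eta=w^{2-d}\varrho$ and $a=wt/(1-w^2)$. Define $\th_i=bw^i+cw^{d-i}$, where
\begin{equation}\label{eq:bc}
b+c=a+\zeta/[2],\qquad (1-w^2)^2bc=-\eta .
\end{equation}
For $k=1$ put $W=\F^2$, $y=(\eta-wh)/[2]^2$ and
\[
A_W=\begin{pmatrix}a&y\\1&wa+\zeta\end{pmatrix},\qquad A^*_W=\operatorname{diag}(1,w^{-1}).
\]
For $k=2$ put $W=\F^4$, $y=(\eta-h)/[2]$, $\tilde y=h+w\zeta^2/[2]^2$ and
\[
A_W=a+\begin{pmatrix}0&y&0&0\\1&(1-w)\zeta/[2]&\tilde y&wy\\0&1&0&0\\0&1&0&0\end{pmatrix},\qquad A^*_W=\operatorname{diag}(1,w^{-1},w^{-1},w^{-2}).
\]
Call $(\varrho,h,\zeta)$ \emph{admissible} if $\th_0,\ldots,\th_d$ are distinct, $\varrho y\ne0$, and, when $k=2$, also $h\tilde y\ne0$. Put $n=d-k$. On a space $U$ with basis $z_0,\ldots,z_n$ define
\[
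Dz_i=w^iz_i,\qquad Tz_i=z_{i+1}+\eta\,w^{k+i-1}\frac{[i][n-i+1]}{[2]^2}z_{i-1},
\]
where $z_{-1}=z_{n+1}=0$. For an admissible triple, let $\cE_k(\varrho,h,\zeta)$ denote the following pair on $U\otimes W$:
\[
A=T\otimes I+D\otimes A_W,\qquad A^*=D^{-1}\otimes A^*_W .
\]
\end{defi}

\begin{prop}\label{prop:E}
$\cE_k(\varrho,h,\zeta)$ is a TD pair with eigenvalues $\th_i$ and $\th^*_i=w^{-i}$. Its shape is $(1,2,\ldots,2,1)$ for $k=1$ and $(1,3,4,\ldots,4,3,1)$ for $k=2$. Its maps $R$ and $L$ do not depend on $\zeta$.
\end{prop}

\begin{proof}
The dimensions of the $V_i$ and the last assertion are visible from the definition. Put $\vartheta_j=bw^j+cw^{k-j}$. The scalars $\vartheta_0,\ldots,\vartheta_k$ are distinct because $\th_0,\ldots,\th_d$ are.

We first claim that $A_W,A^*_W$ is a TD pair with eigenvalues $\vartheta_0,\ldots,\vartheta_k$. For $k=1$, compute the trace and determinant. For $k=2$ we have $\vartheta_1=a$, and $A_W-a$ has rank two, with nonzero eigenvalues $\vartheta_0-a$ and $\vartheta_2-a$. Each of these eigenvalues $e$ has right eigenvector $(y,e,1,1)^{\mathsf T}$ and left eigenvector $(1,e,\tilde y,wy)$. The matrix coefficient of $A^*_W-w^{-1}$ between any two such vectors is
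\[
y(1-w^{-1})+wy(w^{-2}-w^{-1})=0,
\]
which gives the tridiagonal action. For both values of $k$, the first basis vector generates $W$ and the first coordinate generates the dual. This gives irreducibility and proves the claim.

Let $W_j$ be the $\vartheta_j$-eigenspace of $A_W$. For $m\in\mathbb Z$ put
\[
\varepsilon_m=\sum_{i=0}^n\frac{(bw^m)^{-i}}{(1-w)\cdots(1-w^i)}\,z_i .
\]
Any $n+1$ consecutive $\varepsilon_m$ form a basis of $U$. Comparing coefficients gives $D\varepsilon_m=\varepsilon_{m-1}$ and $T\varepsilon_m=\th_m\varepsilon_m-\vartheta_m\varepsilon_{m-1}$. So for $z\in W_j$,
\[
A(\varepsilon_m\otimes z)=\th_m\,\varepsilon_m\otimes z+(\vartheta_j-\vartheta_m)\,\varepsilon_{m-1}\otimes z .
\]
Thus $A$ is diagonalizable on $U\otimes W_j$, with eigenvalues $\th_j,\ldots,\th_{j+n}$, and
\[
E_0V+\cdots+E_iV=\sum_{j\le m\le i}\varepsilon_m\otimes W_j .
\]
Now $A^*$ sends $\varepsilon_m\otimes W_j$ into $\varepsilon_{m+1}\otimes(W_{j-1}+W_j+W_{j+1})$. Hence $E_lA^*E_i=0$ for $l>i+1$. Exchanging $b$ and $c$ gives the same for $l<i-1$.

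It remains to show that the algebra $\mathcal A$ generated by $A,A^*$ acts irreducibly. It contains $FA^*$, and $w(FA^*-a)=I\otimes G$ for a map $G$ on $W$. Let $E$ be the primitive idempotent of $A^*_W$ for $w^{-1}$. Then $G=\zeta E$ if $k=1$, and $G(G-\zeta)=hE$ if $k=2$. So $I\otimes E\in\mathcal A$. The block diagonal part of $R+L$ with respect to this idempotent is $T\otimes I$. Its raising and lowering parts generate $\operatorname{End}(U)\otimes I$, since $\eta\ne0$. Then $\mathcal A$ also contains $I\otimes A_W$ and $I\otimes A^*_W$, and so $\mathcal A=\operatorname{End}(U\otimes W)$.
\end{proof}

We record some data for $\cE_k(\varrho,h,\zeta)$. Its scalars from Section \ref{sec:pre} are $\gamma=0$ and the given $\varrho$. We have $a_0=a$ and $a_d=w^da+w^{d-1}\zeta$. On $V_1$ the map $Z=F-wa$ satisfies
\begin{equation}\label{eq:data}
Z^2=\zeta Z\quad(k=1),\qquad\qquad Z(Z^2-\zeta Z-h)=0\quad(k=2).
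\end{equation}
For $k=2$ we also have $x=([d]\eta-[2]h)/[2]^2$.

\section{The companions in the geometric case}\label{sec:geom}

Throughout this section $\th^*_i=w^{-i}$ and $\rho_1\ge2$. We translate $A$ and $B$ so that $\gamma=\gamma'=0$. The objects of Section \ref{sec:two}, formed for $A-a_0$, become
\[
Z=F-wa_0,\qquad t=(w^{-1}-w)a_0,\qquad N=Z^2-tZ=H+\varrho .
\]
By Theorem \ref{thm:kappa}, compatible pairs share $\varrho$, and hence $N$. Put
\[
\eta=w^{2-d}\varrho,\qquad \zeta=[d]\,\psi Zu,\qquad m=t-\zeta .
\]
Note that $\psi Z\ne0$, by Lemma \ref{lem:p} and $\rho_1\ge2$.

\begin{lemma}\label{lem:geo}
We have $a_d=w^da_0+w^{d-1}\zeta$. Moreover $\th_i=bw^i+cw^{d-i}$, where $b,c$ satisfy \eqref{eq:bc} with $a=a_0$, and
\begin{equation}\label{eq:pg}
u^*=-\frac{[d]}{[2]^2}\,\psi\big(N+(1-w)mZ-\eta\big).
\end{equation}
Compatible pairs share $m\psi Z$ and $mu^*Z$.
\end{lemma}

\begin{proof}
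Write $R^{d-j}FR^jv=\mu_jR^dv$. By \eqref{eq:lin}, $\mu_j=w^ja_0+w^{j-1}[j]\zeta/[d]$, which gives $a_d$. The form of $\th_i$ follows from $\gamma=0$, and \eqref{eq:bc} follows from \eqref{eq:line} and $g(\th_0,\th_1)=0$. Summing two geometric series gives $C=[d]/[2]$. So the two factors in \eqref{eq:p} are
\[
C\big(Z-(1-w^2)c\big)\qquad\text{and}\qquad \de_2\big(Z-(1-w^2)b\big).
\]
Their product gives \eqref{eq:pg}, and hence $m\psi Z$ is shared.

We have $m=w^{-1}a_0-w^{1-d}a_d$. So reversing the ordering replaces $m$ by $-w^dm$, and transposition leaves $m$ unchanged. Apply what we have just proved to the transposed pairs with the reversed ordering. It shows that $mFR^{d-1}v$ is shared modulo $\F R^{d-1}v$. By \eqref{eq:J1}, $mZu$ is shared modulo $\F u$. Since $m\psi Zu$ is shared, so is $mZu$. Applying this conclusion to the transposed pairs shows that $mu^*Z$ is shared.
\end{proof}

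\begin{lemma}\label{lem:recog}
The following hold.
\begin{itemize}
\item[\rm(i)] If $Z^2=\zeta Z$, then $A,A^*$ is isomorphic to $\cE_1(\varrho,h,\zeta)$ with $h=\operatorname{tr}N$.
\item[\rm(ii)] Put $h=[d]\,\psi Nu/[2]$. Assume $m=0$, $h\ne0$ and $Z(N-h)=0$. If $h+w\zeta^2/[2]^2\ne0$, then $A,A^*$ is isomorphic to $\cE_2(\varrho,h,\zeta)$. Otherwise $\rho_1=2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\psi Z^ku=\zeta^k/[d]$ for $k\ge1$. As $\psi Z\ne0$, this forces $\zeta\ne0$. So $\rho_1=2$, the map $Z$ has eigenvalues $0,\zeta$, and $h=-m\zeta$. The map in \eqref{eq:pg} is invertible by Lemma \ref{lem:p}, so $\eta\ne0$ and $\eta\ne wh$. Thus the triple is admissible. The pair $\cE_1(\varrho,h,\zeta)$ has the same $a_0,a_d,\gamma,\varrho$ as $A,A^*$. By \eqref{eq:data} it has the same $\psi Z^ku$, and then by \eqref{eq:pg} the same $u^*Z^ku$. Use Proposition \ref{prop:iso}.

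(ii) The map $Z$ is singular, since otherwise $N=h$ and $[d]=[2]$. So $0$ and $h$ are eigenvalues of $N$, and as before $\eta\ne0$ and $\eta\ne h$. Suppose $h+w\zeta^2/[2]^2\ne0$. Then the triple is admissible. For $\cE_2(\varrho,h,\zeta)$, the value of $x$ and \eqref{eq:pg} give $\psi Nu=[2]h/[d]$. So the two pairs have the same $\psi Z^ku$ for $k\le2$, and by \eqref{eq:data} for all $k$. We conclude as in (i).

Suppose instead $h=-w\zeta^2/[2]^2$. Then $Z(Z-\zeta/[2])u$ is killed by both $\psi$ and $Z-w\zeta/[2]$. It is therefore zero by Lemma \ref{lem:p}, and $\rho_1=2$.
\end{proof}

\begin{theorem}\label{thm:geom}
If $A,A^*$ is not rigid, then it is isomorphic to some $\cE_k(\varrho,h,\zeta)$. Up to isomorphism and translation, the pairs compatible with $\cE_k(\varrho,h,\zeta)$ are the pairs $\cE_k(\varrho,h,\zeta')$ with $(\varrho,h,\zeta')$ admissible. The corresponding companion is $D\otimes(A_W-A'_W)$.
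\end{theorem}

\begin{proof}
The listed pairs are compatible by Proposition \ref{prop:E}. Up to isomorphism, passing to $A^\vee$ replaces $\zeta$ by $-\zeta$. So let $A,A^*$ and $B,A^*$ be compatible but not equivalent. We must show that they are isomorphic to pairs $\cE_k$ with the same $k,\varrho,h$. By Lemma \ref{lem:geo}, $m=0$ if and only if $m'=0$.

\emph{Case $m\ne0$.} Put $s=m/m'$ and $X=Z'-sZ$. Then $X$ commutes with $N$, and $\psi X=u^*X=0$ by Lemma \ref{lem:geo}. By \eqref{eq:pg}, $\psi ZX=0$. The forms $\psi N^k$ and $\psi ZN^k$ span the dual of $V_1$, so $X=0$. Thus $\zeta'=s\zeta$ and $t'=s\zeta+m/s$. The equation $N=N'$ becomes
\[
(s^2-1)Z(Z-\zeta)=0 .
\]
If $s=\pm1$, then Corollary \ref{cor:iso} applies to $B$ or $B^\vee$, contrary to assumption. So Lemma \ref{lem:recog}(i) applies to both pairs.

\emph{Case $m=0$.} The scalar $h=[d]\,\psi Nu/[2]$ is shared. Put $S=N-h$ and $o_k=\psi S^kZu$, so that $t=\zeta=[d]o_0$. Here $\nu=w^2+w$, and \eqref{eq:pg} gives
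\[
(w+1)^2u^*Zu=t(\eta-h)-[d]o_1,\qquad (w\nu-w-1)x=(1-w^2)h-(1-w^d)\eta .
\]
So \eqref{eq:vec} is $[d]$ times the vector
\begin{equation}\label{eq:vec2}
(w^2o_0S-o_1)Zu .
\end{equation}
By Proposition \ref{prop:two} this vector is shared, and $X=ZPZ-Z'PZ'$ commutes with $S$.

Let $\psi^*$ be the multiple of $L^{d-1}R^dv$ with $u^*\psi^*=1$. It is shared. By Lemma \ref{lem:NT}(ii), $u^*f(F)\psi^*=\psi f(F)u$ for every polynomial $f$. Hence
\[
o_io_j-o'_io'_j=\psi S^iXS^j\psi^*
\]
depends only on $i+j$; call it $\Gamma_{i+j}$. Applying $\psi S^k$ to \eqref{eq:vec2} gives $(w^2-1)\Gamma_{k+1}=0$. So $\Gamma_k=0$ for $k\ge1$. If also $\Gamma_0=0$, then $o'=\pm o$, and by \eqref{eq:pg} Corollary \ref{cor:iso} applies to $B$ or $B^\vee$. Therefore $\Gamma_0\ne0$, that is, $\zeta^2\ne\zeta'^2$.

Let $k\ge1$. From $o_0o_k=o'_0o'_k$ and $o_k^2=o_k'^2$ we get $o_k=o'_k=0$. This has three consequences. First, $\psi XS=\psi SX=0$. Second, $z=o_0SZu$ is shared, by \eqref{eq:vec2}. Third, $u^*S^kZu=0$ by \eqref{eq:pg}, so that $u^*S^kZ^2u=u^*S^kNu$ is shared. Since $\psi X=o_0u^*Z-o'_0u^*Z'$, we obtain
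\[
0=\psi XS^{k-1}z=\Gamma_0\,u^*S^kZ^2u .
\]
Thus $SZu$ is killed by all the forms $u^*S^j$ and $u^*S^jZ$, and so it is zero. Hence $Z(N-h)=0$, and likewise $Z'(N-h)=0$.

If $h=0$, then $Nu$ is killed by $\psi$ and $Z$. So $N=0$, and Lemma \ref{lem:recog}(i) applies to both pairs. Suppose $h\ne0$. Since $\zeta^2\ne\zeta'^2$, Lemma \ref{lem:recog}(ii) shows that at least one of the pairs is of the form $\cE_2$. Then $\rho_1=3$, and the same lemma shows that both are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:rho}, \ref{lem:K} and Theorems \ref{thm:gen}, \ref{thm:arith}, \ref{thm:geom}, the pairs outside (i)--(iii) are rigid. In Theorem \ref{thm:K}, all but finitely many $\varrho'$ occur, and different values give inequivalent pairs. In Theorem \ref{thm:geom}, all but finitely many $\zeta'$ are admissible, since $bc\neq0$ is fixed and $b+c$ is a nonconstant rational function of $\zeta'$. Those with $\zeta'\ne\pm\zeta$ give pairs inequivalent to $\cE_k(\varrho,h,\zeta)$. So no pair in (i)--(iii) is rigid.
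\end{proof}

\section{An example with diameter four}\label{sec:four}

In this section we show that the hypothesis $d\ge5$ is best possible.

\begin{prop}
Over $\mathbb C$ there are infinitely many mutually compatible TD pairs of shape $(1,2,3,2,1)$, with $\Delta\ne0$ and with distinct invariant values. So Theorems \ref{thm:main} and \ref{thm:kappa} fail for $d=4$.
\end{prop}

\begin{proof}
Take an orthonormal basis $p_0,\ldots,p_4,q_1,q_2,q_3,r_2$ of $\mathbb C^9$. Let $A^*$ act on the basis vectors with subscript $0,1,2,3,4$ as $-3,-1,0,1,3$ respectively. Then $\Delta=-1$. For real $c\ge1$, let $A$ be the real symmetric matrix with the following nonzero entries:
\[
\begin{array}{c|c|c|c|c|c}
p_0p_1,\ p_3p_4&p_1p_2,\ p_2p_3&q_1q_2,\ q_2q_3&p_1q_1,\ p_3q_3&p_2q_2&q_2r_2\\ \hline
1&2&\sqrt2&c&3c/\sqrt2&\sqrt{9c^2/2-3}\rule{0pt}{3ex}
\end{array}
\]
Then $[A,A^*]$ does not depend on $c$. The pair is irreducible, because both maps are Hermitian and $V_0=\mathbb Cp_0$ generates the space.

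Put $\th=\sqrt{1+c^2}$ and
\[
y=p_1+p_3+\sqrt2\,c\,q_2,\qquad y_+=c(p_1+p_3)-\sqrt2\,q_2,\qquad y_-=p_1-p_3 .
\]
The map $A$ sends $\operatorname{Span}\{p_1,p_3,q_2\}$ and its orthogonal complement into each other. We have $A^2y=9\th^2y$ and $A^2y_\pm=\th^2y_\pm$. So $A$ has eigenvalues $-3\th,-\th,0,\th,3\th$. For $e=\pm\th$, the $3e$-eigenspace is spanned by $(A+3e)y$, and the $e$-eigenspace by $(A+e)y_+$ and $(A+e)y_-$. We compute
\begin{align*}
A^*(A+3e)y&=-3(A+e)y_-,\\
A^*(A+e)y_+&=-c(A+e)y_--2\big(c(p_0-p_4)-q_1+q_3\big),
\end{align*}
and the last bracket lies in $\ker A$. Finally, $A^*(A+e)y_-$ is orthogonal to $(A-e)y_-$, since the reflection $i\mapsto4-i$ of the subscripts fixes the first vector and negates the second. As $A^*$ is symmetric, it acts tridiagonally on the eigenspaces of $A$. So $A,A^*$ is a TD pair, and its invariant value is $\kappa=-(1+c^2)$.
\end{proof}

\end{document}
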